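\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\hgt}{ht}

\title[MV polytopes from combinatorics in all types]{Coxeter Matroids, Schubitopes, and Mirkovi\'c--Vilonen Polytopes in All Types}
\author{Claude}
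\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every symmetrizable Kac--Moody algebra, we determine which Coxeter matroid polytopes and which Schubitopes are Mirkovi\'c--Vilonen (MV) polytopes. A Coxeter matroid polytope is MV exactly when the matroid is a Bruhat interval and no edge is cut, and also exactly when all its constituents are MV. A Schubitope, or more generally a skew Schubitope, is MV exactly when the corresponding quantum minors quasi-commute, and we express this as a numerical identity. These results extend type $A$ theorems of Sanchez and of Koshevoy, Li and Zhang. As a special case, we obtain a new criterion in type $A$ for sums of lattice path matroid polytopes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Anderson \cite{And} introduced Mirkovi\'c--Vilonen (MV) polytopes as moment polytopes of cycles in the affine Grassmannian. Kamnitzer \cite{Kam} characterized them by tropical Pl\"ucker relations. Tingley and Webster \cite{TW} recovered them from the simple modules of Khovanov--Lauda--Rouquier (KLR) algebras, a description which makes sense for every symmetrizable Kac--Moody algebra.

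Sanchez \cite{San} proved three theorems comparing MV polytopes of type $A$ with familiar polytopes. The MV matroid polytopes are those of lattice path matroids; a flag matroid polytope is MV precisely when its constituents are; and the Schubitope of a strongly separated diagram is MV. He left the other types open. Koshevoy, Li and Zhang \cite{KLZ} sharpened the third theorem, again in type $A$, by showing that a Schubitope is MV if and only if its columns are weakly separated in the sense of Leclerc and Zelevinsky \cite{LZ}. We extend all three classifications to every symmetrizable type. Our version of the third covers a larger class of polytopes even in type $A$.

Section \ref{sec:background} collects the results we cite. Throughout, $\g$ is a symmetrizable Kac--Moody algebra with Weyl group $W$, and $\lambda$ is a dominant integral weight. In Section \ref{sec:examples}, we attach an MV polytope $Q_{\delta,\gamma}$ to each Bruhat interval $[\delta,\gamma]$ of the orbit $W\lambda$. For $\delta=\lambda$ it is the weight polytope of a Demazure module. For a fundamental weight of type $A$ it is a lattice path matroid polytope.

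In Section \ref{sec:matroids}, we turn to \textbf{Coxeter matroids}. These are the finite nonempty sets $\cM\subseteq W\lambda$ such that every edge of $P(\cM)=\conv(\cM)$ is parallel to a root. In finite type this is the usual notion \cite{BGW}. Call an edge parallel to the positive root $\beta$ \textbf{cut} if it is the set of maximizers on $P(\cM)$ of a linear functional which vanishes on two positive roots with sum $\beta$. A segment counts as its own edge. The terminology is borrowed from Reading's shards \cite{Rea}.

\begin{maintheorem}\label{thm:A}
The polytope of a Coxeter matroid $\cM$ is an MV polytope if and only if $\cM$ is a Bruhat interval of $W\lambda$ and $P(\cM)$ has no cut edge.
\end{maintheorem}

For minuscule $\lambda$ the second condition is automatic. This recovers the first theorem of \cite{San}, and it classifies the MV polytopes of delta-matroids, even delta-matroids, and minuscule matroids of types $E_6$ and $E_7$. For other links between Bruhat intervals and MV polytopes or lattice path matroids in type $A$, see Benedetti and Knauer \cite{BK} and Boretsky, Dykes and Kamnitzer \cite{BDK}. The latter authors subdivide MV polytopes into translated and scaled Bruhat interval polytopes.

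In Section \ref{sec:flag}, we write $\lambda=\sum m_i\omega_i$ and project $\cM$ to the orbits $W\omega_i$ with $m_i>0$. The images are the \textbf{constituents} of $\cM$.

\begin{maintheorem}\label{thm:B}
The polytope of a Coxeter matroid is an MV polytope if and only if the polytope of each of its constituents is an MV polytope.
\end{maintheorem}

In Section \ref{sec:schubitopes}, we consider Minkowski sums. Fix $u\in W$ and dominant integral weights $\lambda_1,\dots,\lambda_k$. Put $\delta_j=u\lambda_j$, and choose $\gamma_j\ge\delta_j$ in $W\lambda_j$. We call
\[\mathcal S=Q_{\delta_1,\gamma_1}+\dots+Q_{\delta_k,\gamma_k}\]
a \textbf{skew Schubitope}, and a \textbf{Schubitope} when $u=e$. For $u=e$ and fundamental weights of type $A$, these are the usual Schubitopes \cite{FMS}. Let $h_j(x)=\max\{(x,y)\mid y\in Q_{\delta_j,\gamma_j}\}$, where $(\,,)$ is the invariant form.

\begin{maintheorem}\label{thm:C}
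The following are equivalent.
\begin{enumerate}
\item The skew Schubitope $\mathcal S$ is an MV polytope.
\item For all $i<j$, we have $h_i(\gamma_j)+h_j(\gamma_i)=(\gamma_i,\gamma_j)+(\delta_i,\delta_j)$.
\item The quantum minors $D(\gamma_j,\delta_j)$ pairwise commute up to powers of $q$.
\end{enumerate}
\end{maintheorem}

For a Schubitope, $h_i(\gamma_j)=\max_{\eta\le\gamma_i}(\eta,\gamma_j)$, so (2) involves only the Bruhat order and the form. Now let $M[A,B]$ be the lattice path matroid whose bases form the Gale interval from $A$ to $B$.

\begin{corollary}\label{cor:lpm}
Let $M[A_j,B_j]$ be lattice path matroids on $[n]$ with rank functions $r_j$, and suppose $A_1\subseteq\dots\subseteq A_k$. The sum of their polytopes is an MV polytope if and only if
\[r_i(B_j)+r_j(B_i)=|A_i\cap A_j|+|B_i\cap B_j|\qquad\text{for all } i<j.\]
\end{corollary}

The criterion of \cite{KLZ} is the case in which every $A_j$ is an initial segment. Example \ref{ex:pyramids} shows that the nesting hypothesis cannot be removed. We do not classify the MV sums for which it fails.

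\section{Background}\label{sec:background}

\subsection{Weights and Demazure Modules}

We use \cite{Kac,Kum} for standard facts. Write $\g=\n^-\oplus\mathfrak h\oplus\n$. Let $\Phi^+$ be the set of positive roots, $\alpha_i$ the simple roots, and $E_i$ the Chevalley generators of $\n$. For a real root $\beta$, let $E_\beta$ span $\g_\beta$. Recall that $W$ permutes the positive imaginary roots.

Fix a linear functional $\hgt$ with $\hgt(\alpha_i)=1$ for all $i$. The words \emph{highest}, \emph{lowest} and \emph{ascending} refer to $\hgt$. We write $P^\xi$ for the face of a polytope $P$ on which the functional $\xi$ is maximal.

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, with contravariant form $\langle\,,\rangle$. Its weights lie in $\Pi_\lambda=\conv(W\lambda)$. Each $\eta\in W\lambda$ is an extreme point of $\Pi_\lambda$, and its weight space is a line $\CC v_\eta$. The \textbf{Bruhat order} on $W\lambda$ is generated by the relations $\eta<s_\beta\eta$ for positive real $\beta$ with $\beta^\vee(\eta)>0$. Thus smaller elements are higher. Put $V_\gamma=U(\n)v_\gamma$ and $V^\delta=U(\n^-)v_\delta$. Then $v_\eta\in V_\gamma$ if and only if $\eta\le\gamma$, and $v_\eta\in V^\delta$ if and only if $\delta\le\eta$.

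\begin{lemma}\label{lem:line}
Let $\eta\in W\lambda$, $\beta\in\Phi^+$ and $c>0$ satisfy $\eta+c\beta\in\Pi_\lambda$. Then $\beta$ is real and $c\le-\beta^\vee(\eta)$. If moreover $\eta+c\beta\in W\lambda$, then $\eta+c\beta=s_\beta\eta<\eta$.
\end{lemma}

\begin{proof}
Write $\eta=w\lambda$. As $\lambda$ is the highest point of $\Pi_\lambda$, the root $w^{-1}\beta$ is negative, so $\beta$ is real. The line $\eta+\RR\beta$ meets $\Pi_\lambda$ in an $s_\beta$-stable convex set containing the extreme points $\eta$ and $s_\beta\eta$. This set must be the segment between them.
\end{proof}

The following presentation is due to Joseph and Polo in finite type, and to Mathieu in general.

\begin{theorem}[{\cite{Jos,Pol}, \cite[Lemme 26]{Mat}}]\label{thm:presentation}
The annihilator of $v_\gamma$ in $U(\n)$ is the left ideal generated by the spaces $\g_\beta$ for imaginary $\beta\in\Phi^+$, and the elements $E_\beta^{c+1}$ with $c=\max(0,-\beta^\vee(\gamma))$ for real $\beta\in\Phi^+$.
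\end{theorem}

\subsection{Mirkovi\'c--Vilonen Polytopes}

Fix a KLR algebra $\bigoplus_\beta R(\beta)$ for $\g$ over $\CC$ \cite{KL,Rou}. Modules are finite-dimensional and graded, and $q$ is the shift raising degrees by one. An $R(\beta)$-module $X$ has weight $|X|=\beta$. It is the direct sum of spaces $1_{\mathbf i}X$ indexed by words $\mathbf i=(i_1,\dots,i_m)$ with $\sum\alpha_{i_p}=\beta$. The \textbf{words of $X$} are those with $1_{\mathbf i}X\ne0$. The \textbf{character} of $X$ is the linear form on $U(\n)$ given by
\[\chi_X(E_{i_m}\cdots E_{i_1})=\dim 1_{\mathbf i}X.\]
It determines the composition factors of $X$ up to shift.

The convolution product $\circ$ is exact, and $\chi_{X\circ Y}=\chi_X\chi_Y=\chi_{Y\circ X}$. The words of $X\circ Y$ are the shuffles of a word of $X$ with a word of $Y$. Up to shift, duality fixes simple modules and sends $X\circ Y$ to $Y^*\circ X^*$. The graded Grothendieck ring is the quantum coordinate ring $A_q(\n)$.

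Let $\Pol(X)$ be the convex hull of the weights of the initial segments of the words of $X$. Its lowest vertex is $0$, its highest vertex is $|X|$, and
\[\Pol(X\circ Y)=\Pol(X)+\Pol(Y).\]
An \textbf{MV polytope} is a translate of $\Pol(L)$ for a simple module $L$. In finite type these are the polytopes of Anderson and Kamnitzer for the Langlands dual group \cite[Theorem A]{TW}. In infinite type, Tingley and Webster also decorate certain edges; we use only the underlying polytopes.

A functional $\xi$ is \textbf{generic} if, on nonempty sums of simple roots, $\xi/\hgt$ is never zero and takes equal values only on proportional vectors. It is \textbf{adapted to $w\in W$} if it is generic and positive on $w\Phi^+$. Such functionals exist for every $w$, and they have the unique maximizer $w\lambda$ on $\Pi_\lambda$. Suppose that all edges of $P$ are parallel to roots and that $\xi$ is generic. Then the faces $P^{\xi-t\hgt}$, for $t\in\RR$, form an ascending edge path from the lowest to the highest vertex. We call it the \textbf{$\xi$-path} of $P$.

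\begin{theorem}[{\cite[Section 2 and Proposition 3.7]{TW}}]\label{thm:TW}
Let $L$ be simple and let $\xi$ be generic.
\begin{enumerate}
\item Every edge of $\Pol(L)$ is parallel to a root.
\item Some word of $L$ has initial segments passing through all vertices of the $\xi$-path of $\Pol(L)$.
\item If all edges of this path are parallel to real roots, then up to shift $L$ is the only simple module whose polytope has this $\xi$-path.
\end{enumerate}
\end{theorem}

Parts (2) and (3) express the semicuspidal decomposition of $L$, together with the uniqueness of the semicuspidal module whose weight is a given multiple of a real root.

\subsection{Determinantial Modules}

We need the following results of Kashiwara, Kim, Oh and Park \cite[Section 4]{KKOP18}, \cite[Sections 3 and 5.1]{KKOP21}. Part (2) rests on the affinizations of \cite{KP} and \cite[Theorem 3.26]{KKOP21}.

\begin{theorem}\label{thm:KKOP}
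Let $\delta\le\gamma$ in $W\lambda$.
\begin{enumerate}
\item There is a simple module $M=M(\gamma,\delta)$ whose character is, up to a scalar, $x\mapsto\langle v_\delta,xv_\gamma\rangle$. Its class in $A_q(\n)$ is the quantum minor $D(\gamma,\delta)$.
\item For simple $X$, the spaces of homomorphisms $X\circ M\to M\circ X$ and $M\circ X\to X\circ M$ are each spanned by one nonzero homogeneous map. Denote the degrees of these maps by $\Lambda(X,M)$ and $\Lambda(M,X)$. Then $X\circ M$ is simple if and only if $\Lambda(X,M)+\Lambda(M,X)=0$.
\item Let $w\in W$, and let $Y$ be simple with $\Pol(Y)$ in the cone spanned by $\Phi^+\cap-w\Phi^+$. Then $Y\circ M(w\lambda,\lambda)$ is simple, and
\[M(w\lambda,\lambda)\circ Y\cong q^{-(w\lambda+\lambda,|Y|)}\,Y\circ M(w\lambda,\lambda).\]
\end{enumerate}
\end{theorem}

\section{First Examples}\label{sec:examples}

For $\delta\le\gamma$ in $W\lambda$, define the \textbf{minor polytope}
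\[Q_{\delta,\gamma}=\gamma+\Pol(M(\gamma,\delta)).\]
By Theorem \ref{thm:KKOP}(1), this is an MV polytope with highest vertex $\delta$ and lowest vertex $\gamma$. It is the convex hull of the weights $\nu$ such that the $\nu$-weight spaces of $V_\gamma$ and $V^\delta$ pair nontrivially. In particular, $Q_{\delta,\gamma}\subseteq Q_{\lambda,\gamma}\subseteq\Pi_\lambda$. Part (2) below is well known; compare \cite{NS} for finite type.

\begin{proposition}\label{prop:minor}
Let $\delta=u\lambda\le\gamma$.
\begin{enumerate}
\item $Q_{\delta,\gamma}\cap W\lambda=[\delta,\gamma]$.
\item $Q_{\lambda,\gamma}=\conv[\lambda,\gamma]$.
\item If $\zeta$ is adapted to $u$, then the vertices of the $\zeta$-path of $Q_{\delta,\gamma}$ lie in $W\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\eta\in W\lambda$ is an extreme point with a one-dimensional weight space, it lies in $Q_{\delta,\gamma}$ exactly when $v_\eta\in V_\gamma\cap V^\delta$. This gives (1).

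As $V^\lambda=V(\lambda)$, the polytope $Q_{\lambda,\gamma}$ is the convex hull of the weights of $V_\gamma$. If $\gamma\ne\lambda$, choose $i$ with $\gamma'=s_i\gamma<\gamma$. The $E_i$-stable space $V_{\gamma'}$ generates $V_\gamma$ under the $i$th copy of $\mathfrak{sl}_2$. Hence $Q_{\lambda,\gamma}\subseteq\conv(Q_{\lambda,\gamma'}\cup s_iQ_{\lambda,\gamma'})$. Both $[\lambda,\gamma']$ and $s_i[\lambda,\gamma']$ lie in $[\lambda,\gamma]$, so (2) follows by induction.

The $\zeta$-path of $Q_{\lambda,\gamma}$ passes through $\delta$, which maximizes $\zeta$. By (2) and Lemma \ref{lem:line}, its vertices form a decreasing chain in $W\lambda$. Its part from $\gamma$ to $\delta$ therefore lies in the smaller polytope $Q_{\delta,\gamma}$, and is the $\zeta$-path of that polytope.
\end{proof}

\begin{example}\label{ex:minuscule}
If $\lambda$ is minuscule, all weights of $V(\lambda)$ lie in $W\lambda$, so $Q_{\delta,\gamma}=\conv[\delta,\gamma]$. In type $A$ this gives $Q_{e_A,e_B}=P(M[A,B])$, where $e_A$ is the indicator vector of $A$. In general there can be further vertices. For the adjoint representation of $\mathfrak{sl}_3$, the interval $[\alpha_1,-\alpha_2]$ has two elements, while its minor polytope is the triangle with third vertex $0$.
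\end{example}

No other MV polytope inside $\Pi_\lambda$ has both of its ends in $W\lambda$.

\begin{proposition}\label{prop:rigid}
Let $P\subseteq\Pi_\lambda$ be an MV polytope whose highest vertex $\delta$ and lowest vertex $\gamma$ lie in $W\lambda$. Then $\delta\le\gamma$ and $P=Q_{\delta,\gamma}$.
\end{proposition}

\begin{proof}
Write $P=\gamma+\Pol(L)$ with $L$ simple. If $y\in U(\n)$ has weight $\nu$ and $\gamma+\nu\notin\Pi_\lambda$, then no word of $L$ has an initial segment of weight $\nu$. Thus $\chi_L$ vanishes on $U(\n)y$. By Lemma \ref{lem:line}, this applies to every generator in Theorem \ref{thm:presentation}. So $\chi_L$ descends to a nonzero linear form on $V_\gamma$, supported in weight $\delta$. It follows that $v_\delta\in V_\gamma$, and that $\chi_L$ is proportional to $x\mapsto\langle v_\delta,xv_\gamma\rangle$. Hence $L$ and $M(\gamma,\delta)$ have the same words.
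\end{proof}

\section{Coxeter Matroids}\label{sec:matroids}

Let $\cM\subseteq W\lambda$ be a Coxeter matroid. Every element of $\cM$ is a vertex of $P(\cM)$. By Lemma \ref{lem:line}, the endpoints of an edge differ by a reflection, and the higher endpoint is smaller in the Bruhat order. Let $\delta$ and $\gamma$ be the highest and lowest vertices. Every vertex lies on an ascending edge path from $\gamma$ to $\delta$, so $\cM\subseteq[\delta,\gamma]$. Propositions \ref{prop:minor} and \ref{prop:rigid} now give the following.

\begin{corollary}\label{cor:equal}
We have $P(\cM)\subseteq Q_{\delta,\gamma}$, with equality if and only if $P(\cM)$ is an MV polytope. In that case $\cM=[\delta,\gamma]$.
\end{corollary}

Together with Example \ref{ex:minuscule}, this shows that for minuscule $\lambda$ the MV Coxeter matroids are exactly the Bruhat intervals. For general $\lambda$, we must decide when equality holds. For the rest of this section, assume that $\cM=[\delta,\gamma]$ is a Coxeter matroid, and put $P=P(\cM)$ and $Q=Q_{\delta,\gamma}$.

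\subsection{Cut Edges}

\begin{proposition}\label{prop:necessary}
If $P$ has a cut edge, then $P\ne Q$.
\end{proposition}

\begin{proof}
Let the edge be $P^\xi$, with endpoints $y$ and $x=s_\beta y=y+m\beta$, where $m\ge1$. Let $\beta=\beta'+\beta''$, where $\beta',\beta''\in\Phi^+$ are killed by $\xi$. As $\beta$ is real, neither summand is parallel to it.

We may assume that $\beta^\vee(\beta')>0$. Take $0\ne z'\in\g_{\beta'}$. By $\mathfrak{sl}_2$-theory, $[E_{-\beta},z']$ is a nonzero element of $\g_{-\beta''}$. Choose $z''\in\g_{\beta''}$ which pairs nontrivially with it under the invariant form of $\g$. By invariance, $[z',z'']$ pairs nontrivially with $E_{-\beta}$, so it spans $\g_\beta$. Since $E_\beta^mv_y$ spans $\CC v_x$, we obtain
\[\langle v_x,\,E_\beta^{m-1}(z'z''-z''z')v_y\rangle\ne0.\]
We have $v_y\in V_\gamma$ and $v_x\in V^\delta$. So one of $z'v_y,z''v_y\in V_\gamma$ pairs nontrivially with $V^\delta$, and $Q$ contains $y+\beta'$ or $y+\beta''$. This point has the same $\xi$-value as $y$ but is not on the edge $P^\xi$. Hence it is not in $P$.
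\end{proof}

\subsection{Two-Dimensional Faces}

\begin{lemma}\label{lem:polygon}
Suppose that $P$ has no cut edge. Let $F$ be a two-dimensional face of $Q$ whose highest vertex $\eta$ and lowest vertex $\eta'$ lie in $W\lambda$. Then all vertices of $F$ lie in $W\lambda$.
\end{lemma}

\begin{proof}
Write $F=Q^\xi$, and let $U\subseteq\ker\xi$ be the linear plane parallel to $F$. By Theorem \ref{thm:TW}(1), the edges of $F$ are parallel to roots in $U$. By Proposition \ref{prop:minor}(1), we have $\eta,\eta'\in P$. So $P^\xi=P\cap F$, and this face has vertex set $\cF=F\cap W\lambda$. We prove that $P^\xi=F$.

\medskip\noindent\textbf{Case 1:} $P^\xi$ is a segment.

The segment joins $\eta'$ to $\eta$ and is parallel to a positive real root $\beta$. One of the two boundary paths of $F$ from $\eta'$ to $\eta$ has at least two edges. Summing its edge vectors, and moving any multiple of $\beta$ to the other side, we write $\beta$ as a positive combination of positive roots in $U$ which are not parallel to $\beta$. Since $s_\beta\beta$ is negative, one of these roots, say $\theta$, has $s_\beta\theta$ negative. The string $\theta,\theta-\beta,\dots,s_\beta\theta$ consists of roots. It therefore contains a positive root $\theta'$ with $\theta'-\beta$ negative. Then $\beta=\theta'+(\beta-\theta')$ shows that $P^\xi$ is cut. So this case does not occur.

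\medskip\noindent\textbf{Case 2:} $P^\xi$ is a polygon.

Now $U$ contains two nonparallel real roots. The real roots in $U$ form the root system of a dihedral reflection subgroup $W_U$, possibly infinite \cite{Dy}. Let $\beta_1,\beta_2\in\Phi^+$ be its simple roots, $t_1,t_2$ the corresponding reflections, and $C=\RR_{\ge0}\beta_1+\RR_{\ge0}\beta_2$. The cone $C$ also contains the positive imaginary roots in $U$. Indeed, if $c_1<0<c_2$, then $t_2(c_1\beta_1+c_2\beta_2)$ has both coefficients negative, and the case $c_2<0<c_1$ is symmetric.

The edges of $P^\xi$ are given by reflections in $W_U$. Hence $\cF$ lies in one orbit $W_U\eta_0$, where we take $\eta_0$ highest. Write $\eta=a\eta_0$ and $\eta'=b\eta_0$ with $a,b\in W_U$ of minimal length. We claim that
\[\cF=\{w\eta_0\mid a\le w\le b\text{ in }W_U\}.\]
Ascending paths in $P^\xi$ give the inclusion $\subseteq$. Conversely, a Bruhat relation for $W_U$ is a Bruhat relation in $W\lambda$. So every point on the right lies in $[\eta,\eta']\subseteq\cM$, and it has the same $\xi$-value as $\eta$.

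Next we show that $F$ is contained in each of the cones
\begin{equation}\label{eq:cones}
\eta-C,\qquad \eta'+C,\qquad w(\eta_0-C)\quad(a\le w\le b).
\end{equation}
The first two inclusions hold because $\eta$ and $\eta'$ are highest and lowest. For the others, let an edge of $F$ leave the vertex $w\eta_0$ in the direction of a root $\theta\in U$. Then $\eta_0+cw^{-1}\theta\in\Pi_\lambda$ for some $c>0$. As $\eta_0$ is dominant for $W_U$, Lemma \ref{lem:line} shows that $w^{-1}\theta$ is negative. Thus $\theta\in-wC$, as required.

Finally, let $L_p=t_1t_2t_1\cdots$ and $R_p=t_2t_1t_2\cdots$, each with $p$ letters. Put $j=\ell(a)$ and $k=\ell(b)$. Since $|\cF|\ge3$, we have $k-j\ge2$, and $[a,b]$ consists of
\[a,\ L_{j+1},\dots,L_{k-1},\ b,\ R_{k-1},\dots,R_{j+1}.\]
The corresponding points occur in this cyclic order on the boundary of $\conv(W_U\eta_0)$, with repetitions if $\eta_0$ is singular. So each edge of $P^\xi$ joins the points of two cyclically consecutive entries. Two such entries differ by right multiplication by some $t_i$, or else they are $\{a,t_ia\}$ or $\{b,t_ib\}$. In each case the edge lies on a boundary line of one of the cones \eqref{eq:cones}. Thus every edge of $P^\xi$ spans a supporting line of $F$. Since $P^\xi\subseteq F$, the two polygons are equal.
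\end{proof}

\subsection{Classification of Mirkovi\'c--Vilonen Coxeter Matroid Polytopes}

To pass from polygons to the whole polytope, we use the usual argument that ascending paths are connected through two-dimensional faces; compare \cite{BKS}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Corollary \ref{cor:equal} and Proposition \ref{prop:necessary} give the only if direction. Conversely, suppose that $\cM=[\delta,\gamma]$ and that $P$ has no cut edge. Call a vertex of $Q$ \emph{good} if it is joined to $\delta$ by an ascending edge path of $Q$ with all vertices in $W\lambda$. By Proposition \ref{prop:minor}(3), $\gamma$ is good.

We claim that if $x$ is good and $x\to y$ is an ascending edge, then $y$ is good. Use downward induction on $\hgt(x)$. There is an ascending edge $x\to y'$ with $y'$ good. The ascending edges at $x$ correspond to the vertices of the vertex figure lying in an open half-space, and these induce a connected subgraph of its graph. So it suffices to treat the case where $x\to y$ and $x\to y'$ lie on a common two-dimensional face $F$.

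Then $x$ is the lowest vertex of $F$. By induction along the boundary of $F$ starting at $y'$, the highest vertex of $F$ is good. Lemma \ref{lem:polygon} shows that all vertices of $F$ lie in $W\lambda$. Following the other side of $F$, we see that $y$ is good. This proves the claim.

Every vertex of $Q$ is reached from $\gamma$ by an ascending path, so every vertex lies in $W\lambda$. By Proposition \ref{prop:minor}(1), $P=Q$, and this is an MV polytope.
\end{proof}

\section{Constituents and Bruhat Interval Polytopes}\label{sec:flag}

After a translation by a $W$-fixed weight, we may assume that $\lambda=\sum m_i\omega_i$. For $m_i>0$, define $\pi_i(w\lambda)=w\omega_i$. This map preserves the Bruhat order. The constituents of $\cM$ are the sets $\cM_i=\pi_i(\cM)$.

\begin{lemma}\label{lem:sums}
For a Coxeter matroid $\cM$, and for any $\delta\le\gamma$ in $W\lambda$,
\[P(\cM)=\sum m_iP(\cM_i),\qquad Q_{\delta,\gamma}=\sum m_iQ_{\pi_i\delta,\pi_i\gamma}.\]
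In particular, each $\cM_i$ is a Coxeter matroid.
\end{lemma}

\begin{proof}
Let $\xi$ be generic, with maximizer $\eta$ on $\cM$. Any other element of $\cM$ is joined to $\eta$ by a $\xi$-increasing edge path. Consider a step $w\lambda\to s_\beta w\lambda$ of this path. The numbers $\beta^\vee(w\lambda)$ and $\beta^\vee(w\omega_i)$ both have, weakly, the sign of the root $w^{-1}\beta$. So the step does not decrease $\xi\circ\pi_i$, and $\pi_i\eta$ maximizes $\xi$ on $\cM_i$. Since $\eta=\sum m_i\pi_i\eta$, the two sides of the first identity have the same support function. Edges of a summand are parallel to edges of the sum, which gives the last assertion.

Embed $V(\lambda)$ in $\bigotimes V(\omega_i)^{\otimes m_i}$. Then $v_\eta$ is proportional to $\bigotimes v_{\pi_i\eta}^{\otimes m_i}$. So the character of $M(\gamma,\delta)$ is proportional to that of the convolution product of the modules $M(\pi_i\gamma,\pi_i\delta)^{\circ m_i}$. This gives the second identity.
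\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\delta$ and $\gamma$ be the highest and lowest elements of $\cM$. Those of $\cM_i$ are $\pi_i\delta$ and $\pi_i\gamma$, so $P(\cM_i)\subseteq Q_{\pi_i\delta,\pi_i\gamma}$. By Lemma \ref{lem:sums} and additivity of support functions, $P(\cM)=Q_{\delta,\gamma}$ if and only if all these inclusions are equalities. Now apply Corollary \ref{cor:equal} to $\cM$ and to each $\cM_i$.
\end{proof}

In finite type, every Bruhat interval of $W\lambda$ is a Coxeter matroid \cite{CDM}. Theorem \ref{thm:A} therefore classifies the MV Bruhat interval polytopes of all partial flag varieties. In type $A$ every fundamental weight is minuscule, and we recover the criterion of \cite{San} that each constituent be an interval. This criterion is not sufficient in other types.

\begin{example}
Take type $D_4$ with central node $2$, so that $\omega_2$ is the highest root. The group $W$ is transitive on ordered pairs of roots at angle $\pi/3$. Choose $w$ with $w\omega_2=\alpha_1$ and $w\alpha_2=\alpha_1+\alpha_2$. For regular $\lambda$, the set $\{w\lambda,ws_2\lambda\}$ is a Bruhat interval. Three of its constituents are points. The fourth is $\{\alpha_1,-\alpha_2\}$, which is an interval because no root has height zero. However, the polytope is a segment parallel to $\alpha_1+\alpha_2$. It is cut, so it is not MV.
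\end{example}

\section{Schubitopes}\label{sec:schubitopes}

We prove Theorem \ref{thm:C} by showing that each of its conditions is equivalent to the simplicity of the products $M(\gamma_i,\delta_i)\circ M(\gamma_j,\delta_j)$.

\subsection{Restriction to a Vertex}

Let $X$ be a convolution product of simple modules and let $\xi$ be generic. Then $\Pol(X)^\xi$ is a vertex $\nu$. Write $X^\xi$ for the restriction of $X$ to $R(\nu)\otimes R(|X|-\nu)$. The next lemma is standard.

\begin{lemma}\label{lem:vertex}
\begin{enumerate}
\item If $X^\xi\cong X_+\boxtimes X_-$ and $Y^\xi\cong Y_+\boxtimes Y_-$, then
\[(X\circ Y)^\xi\cong q^{-(|X_-|,|Y_+|)}(X_+\circ Y_+)\boxtimes(X_-\circ Y_-).\]
\item If $X$ is simple, then $X^\xi\cong X_+\boxtimes X_-$ with $X_\pm$ simple, and $X$ is a quotient of $X_+\circ X_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of a Minkowski sum is a sum of points of the summands in only one way. So the Mackey filtration \cite{KL} has a single nonzero layer, which gives (1).

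For (2), choose a simple submodule $X_+\boxtimes X_-$ of $X^\xi$. By adjunction, $X_+\circ X_-$ surjects onto $X$. Both $\Pol(X_+)$ and $|X_+|+\Pol(X_-)$ lie in $\Pol(X)$, so $\xi$ is maximized on each of them at $|X_+|$. By (1), $(X_+\circ X_-)^\xi\cong X_+\boxtimes X_-$, and this module surjects onto $X^\xi$.
\end{proof}

\subsection{Products of Two Minors}

Let $\delta=u\lambda\le\gamma=w\lambda$ and $\delta'=u\lambda'\le\gamma'$, with the same $u$. Put $M=M(\gamma,\delta)$ and $X=M(\gamma',\delta')$. Let $h$ and $h'$ be the support functions of $Q_{\delta,\gamma}$ and $Q_{\delta',\gamma'}$, taken with respect to $(\,,)$. The next proof uses the methods of Kashiwara, Kim, Oh and Park. In particular, its first step is their restriction argument from \cite{KKOP23}.

\begin{proposition}\label{prop:head}
Let $\xi$ be adapted to $w$. Then $(X\circ M)^\xi$ is simple and generates $X\circ M$. Moreover, $(M\circ X)^\xi\cong q^{\Lambda(X,M)}(X\circ M)^\xi$, and
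\begin{equation}\label{eq:Lambda}
\Lambda(X,M)=2h'(\gamma)-(\gamma,\gamma'+\delta')-(\delta,\delta'-\gamma').
\end{equation}
\end{proposition}

\begin{proof}
Write $X^\xi=X_+\boxtimes Y$, and put $\nu_+=|X_+|$ and $\nu_-=|Y|$. Let $\zeta$ be adapted to $u$. It is maximized on $\Pol(X)$ at the highest vertex, and $\nu_++\Pol(Y)\subseteq\Pol(X)$. So on $\Pol(Y)$, the functional $\zeta$ is maximized at $\nu_-$, while $\xi$ is maximized at $0$. The edges of $\Pol(Y)$ at $0$ therefore point along roots in $\Phi^+\cap-w\Phi^+$. By Theorem \ref{thm:KKOP}(3), for $\widetilde M=M(\gamma,\lambda)$ the module $Y\circ\widetilde M$ is simple, and
\[\widetilde M\circ Y\cong q^{-(\gamma+\lambda,\nu_-)}\,Y\circ\widetilde M.\]

The maximizer of $\zeta$ on $Q_{\lambda,\gamma}$ is $\delta$, whose weight space is a line. Comparing characters gives $\widetilde M^\zeta\cong M\boxtimes N$, where $N$ is a shift of $M(\delta,\lambda)$. By Lemma \ref{lem:vertex}(1),
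\[(Y\circ\widetilde M)^\zeta\cong(Y\circ M)\boxtimes N,\qquad
(\widetilde M\circ Y)^\zeta\cong q^{-(\lambda-\delta,\nu_-)}(M\circ Y)\boxtimes N.\]
Hence $Y\circ M$ is simple by Lemma \ref{lem:vertex}(2), and $M\circ Y\cong q^{-(\gamma+\delta,\nu_-)}Y\circ M$.

Next, $\xi$ is maximized on $\Pol(M)$ at $0$. Applying Lemma \ref{lem:vertex}(1) again,
\[(X\circ M)^\xi\cong X_+\boxtimes(Y\circ M),\qquad
(M\circ X)^\xi\cong q^{(\gamma-\delta,\nu_+)}X_+\boxtimes(M\circ Y).\]
The first module is simple. It generates $X\circ M$, since $X\circ M$ is a quotient of $X_+\circ(Y\circ M)$. The second module is $q^c$ times the first, where
\[c=(\gamma-\delta,\nu_+)-(\gamma+\delta,\nu_-).\]
A nonzero map $X\circ M\to M\circ X$ is nonzero on the generating restriction, so it induces an isomorphism of these simple modules. Thus $\Lambda(X,M)=c$.

Finally, $x=\gamma'+\nu_+=\delta'-\nu_-$ is the vertex of $Q_{\delta',\gamma'}$ maximizing $\xi$. The edges at $x$ point along roots in $-w\Phi^+$, so $x$ also maximizes $(\gamma,\cdot)$. Hence $(\gamma,x)=h'(\gamma)$. Substituting into $c=(\gamma,\nu_+-\nu_-)-(\delta,\nu_++\nu_-)$ gives \eqref{eq:Lambda}.
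\end{proof}

\begin{proposition}\label{prop:pair}
The following are equivalent.
\begin{enumerate}
\item[(a)] $X\circ M$ is simple.
\item[(b)] $h'(\gamma)+h(\gamma')=(\gamma,\gamma')+(\delta,\delta')$.
\item[(c)] The classes of $X$ and $M$ commute up to a power of $q$.
\item[(d)] Some composition factor $K$ of $X\circ M$ has $\Pol(K)=\Pol(X)+\Pol(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses on $X$ and $M$ are symmetric. Adding \eqref{eq:Lambda} to its counterpart gives
\[\Lambda(X,M)+\Lambda(M,X)=2\bigl(h'(\gamma)+h(\gamma')-(\gamma,\gamma')-(\delta,\delta')\bigr).\]
So (a) and (b) are equivalent by Theorem \ref{thm:KKOP}(2). If (a) holds, then $M\circ X$ is a shift of $X\circ M$, and (c) and (d) follow.

Suppose that $[M\circ X]=q^c[X\circ M]$. Restricting as in Proposition \ref{prop:head} gives $c=\Lambda(X,M)$. By symmetry, $-c=\Lambda(M,X)$. So (c) implies (a).

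Suppose that (d) holds, and let $\xi$ be adapted to $w$. Since $(X\circ M)^\xi$ is simple and generates, every proper submodule of $X\circ M$ has zero restriction at this vertex. Thus $X\circ M$ has a simple head. The head is the only composition factor, counted with multiplicity, whose polytope contains the vertex. So, ignoring shifts, the head is $K$ and $K$ has multiplicity one.

The module $M\circ X$ has the same composition factors, and by symmetry its head is also $K$. Dualizing, $K$ is a submodule of $X\circ M$. If it were a proper submodule, it would have multiplicity at least two. Hence $X\circ M$ is simple.
\end{proof}

\subsection{Classification of Mirkovi\'c--Vilonen Skew Schubitopes}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $M_j=M(\gamma_j,\delta_j)$ and $Z=M_1\circ\dots\circ M_k$, so that $\mathcal S$ is a translate of $\Pol(Z)$. By Proposition \ref{prop:pair}, each of (2) and (3) holds exactly when $M_i\circ M_j$ is simple for all $i<j$.

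Assume that these products are simple. By induction on $k$, the module $Y=M_2\circ\dots\circ M_k$ is simple. Moving $M_1$ past one factor at a time gives a homogeneous isomorphism $M_1\circ Y\to Y\circ M_1$. This map and its inverse have opposite degrees, so $\Lambda(M_1,Y)+\Lambda(Y,M_1)=0$. Hence $Z$ is simple, and (1) holds.

Conversely, suppose that $\Pol(Z)=\Pol(L)$ with $L$ simple. We first show that $L$ is a composition factor of $Z$. Let $\zeta$ be adapted to $u$. The $\zeta$-path of $\Pol(Z)$ is obtained by merging the $\zeta$-paths of the summands in order of slope. By Proposition \ref{prop:minor}(3) and Lemma \ref{lem:line}, all its edges are parallel to real roots. Shuffling the words supplied by Theorem \ref{thm:TW}(2) in the same order gives a word of $Z$ through all vertices of this path. This word belongs to some composition factor $L'$. As $\Pol(L')\subseteq\Pol(Z)$, these two polytopes have the same $\zeta$-path. By Theorem \ref{thm:TW}(3), $L'$ is a shift of $L$.

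Now fix $i<j$, and let $Z'$ be the product of the modules $M_l$ with $l\ne i,j$. Composition factors do not depend on the order of a product. So $L$ is a composition factor of $K\circ Z'$ for some composition factor $K$ of $M_i\circ M_j$. Then
\[\Pol(Z)=\Pol(L)\subseteq\Pol(K)+\Pol(Z')\subseteq\Pol(M_i\circ M_j)+\Pol(Z')=\Pol(Z).\]
Cancelling $\Pol(Z')$ gives $\Pol(K)=\Pol(M_i)+\Pol(M_j)$. By Proposition \ref{prop:pair}, $M_i\circ M_j$ is simple.
\end{proof}

\subsection{Sums of Lattice Path Matroid Polytopes}

\begin{proof}[Proof of Corollary \ref{cor:lpm}]
Since the $A_j$ are nested, one permutation $u$ satisfies $A_j=\{u(1),\dots,u(|A_j|)\}$ for all $j$. By Example \ref{ex:minuscule}, the sum is a skew Schubitope with $\delta_j=e_{A_j}$ and $\gamma_j=e_{B_j}$. We may use the standard form on $\RR^n$, since passing to $\mathfrak{sl}_n$ changes all four terms of Theorem \ref{thm:C}(2) by the same constant. Then $h_i(e_{B_j})=r_i(B_j)$, and the result follows.
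\end{proof}

\begin{remark}
The Schubert matroid with Gale-largest basis $B$ has rank function $r(S)=|B|+\min_{0\le t\le n}(|S\cap[t]|-|B\cap[t]|)$. For two Schubert matroids, put $\phi(t)=|B\cap[t]|-|B'\cap[t]|$. The identity in Corollary \ref{cor:lpm} becomes
\[\max\phi-\min\phi=\max(|B\setminus B'|,|B'\setminus B|).\]
This says that, after ordering the two sets suitably with $|B|\ge|B'|$, no element of $B'\setminus B$ lies between two elements of $B\setminus B'$. That is weak separation, so we recover the criterion of \cite{KLZ}.
\end{remark}

\begin{example}\label{ex:pyramids}
The polytopes of $M[12,24]$ and $M[13,34]$ are square pyramids. Their union is the octahedron $P(M[12,34])$, and their intersection is the square $P(M[13,24])$. Since the union is convex, the sum of the pyramids equals the sum of the octahedron and the square. The rank function of $M[12,34]$ depends only on cardinality, so adding it preserves the tropical Pl\"ucker relations. Hence this sum is an MV polytope. Nevertheless, the two sides of the identity in Corollary \ref{cor:lpm} are $3$ and $2$ for the pyramids. Thus Theorem \ref{thm:C} needs the hypothesis that the weights $\delta_j$ lie in a common Weyl chamber.
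\end{example}

\begin{thebibliography}{99}
\small
\bibitem{And} J. Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. 116 (2003).
\bibitem{BK} C. Benedetti and K. Knauer, \emph{Lattice path matroids and quotients}, arXiv:2202.11634.
\bibitem{BKS} L. Billera, M. Kapranov and B. Sturmfels, \emph{Cellular strings on polytopes}, Proc. Amer. Math. Soc. 122 (1994).
\bibitem{BDK} J. Boretsky, K. Dykes and J. Kamnitzer, \emph{Subdivisions of MV polytopes and permutohedra}, arXiv:2612.09254.
\bibitem{BGW} A. Borovik, I. Gelfand and N. White, \emph{Coxeter Matroids}, Birkh\"auser, 2003.
\bibitem{CDM} F. Caselli, M. D'Adderio and M. Marietti, \emph{Weak generalized lifting property, Bruhat intervals and Coxeter matroids}, arXiv:1904.10208.
\bibitem{Dy} M. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. 78 (1991).
\bibitem{FMS} A. Fink, K. M\'esz\'aros and A. St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. 332 (2018).
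\bibitem{Jos} A. Joseph, \emph{On the Demazure character formula}, Ann. Sci. \'Ec. Norm. Sup. 18 (1985).
\bibitem{Kac} V. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge, 1990.
\bibitem{Kam} J. Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).
\bibitem{KKOP18} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categories associated with strata of flag manifolds}, Adv. Math. 328 (2018).
\bibitem{KKOP21} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras}, Pure Appl. Math. Q. 17 (2021).
\bibitem{KKOP23} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras II}, Proc. Lond. Math. Soc. 127 (2023).
\bibitem{KP} M. Kashiwara and E. Park, \emph{Affinizations and R-matrices for quiver Hecke algebras}, J. Eur. Math. Soc. 20 (2018).
\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I, II}, Represent. Theory 13 (2009); Trans. Amer. Math. Soc. 363 (2011).
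\bibitem{KLZ} G. Koshevoy, F. Li and L. Zhang, \emph{Stability of type A Mirkovi\'c--Vilonen polytopes under Minkowski sum via weak separation}, arXiv:2605.25023.
\bibitem{Kum} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.
\bibitem{LZ} B. Leclerc and A. Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998).
\bibitem{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989).
\bibitem{NS} S. Naito and D. Sagaki, \emph{Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an opposite Demazure crystal}, Adv. Math. 221 (2009).
\bibitem{Pol} P. Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque 173--174 (1989).
\bibitem{Rea} N. Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. 33 (2011).
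\bibitem{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem{San} M. Sanchez, \emph{Mirkovi\'c--Vilonen polytopes from combinatorics}, arXiv:2311.16979.
\bibitem{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compositio Math. 152 (2016).
\end{thebibliography}

\end{document}
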